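\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\res}{res}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof:}}{\hfill$\Box$\par\medskip}

\title{Theta and zeta functions of odd-dimensional hyperbolic manifolds
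by Euclidean Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Bunke/Olbrich
\cite[Thm.~3.2]{BO}. The theorem concerns the theta function $\Str e^{-zA}$ and
the super theta function $\Tr\sign(D)e^{-z|D|}$ of certain Laplace and Dirac
operators on a closed hyperbolic manifold of odd dimension $n$. Both functions
are meromorphic on $\C$, the first is odd and the second even, and their
residues are given by the closed geodesics. The value of the second at zero is
the eta invariant. We treat all the bundles and unitary twists of \cite{BO},
and we also deduce its results on the Selberg and Ruelle zeta functions.

Theta functions of this kind go back to Cartier/Voros \cite{CV}, and the super
theta function to Juhl \cite{Ju}. The relation of closed geodesics to eta
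invariants is due to Millson \cite{Mi} and Moscovici/Stanton \cite{MS}, and
their relation to analytic torsion to Fried \cite{Fr}.

The difficult part is the contribution of the identity to the trace formula.
One must show that the local supertrace of $\cos(tA)$ on hyperbolic space is
supported at $t=0$. In \cite{BO} this is transferred from the sphere, using
Hadamard's parametrix and the analytic and spectral results of \cite{BOe}; see
also the book \cite{BOb}. The usual route follows Wallach \cite{Wa}, as in
\cite{MS}, \cite{Pf}, \cite{Sp} and the recent survey \cite{Sps}. It quotes
the characters of the principal series, Harish-Chandra's Plancherel theorem and
the explicit Plancherel densities. A third route is Bismut's hypoelliptic
Laplacian \cite{Bi}, used for eta invariants most recently by Li \cite{Li}.

We replace these theories by one change of variables in $\R^n$. If $C$ is a
skew-symmetric matrix of odd size, then $(\xi,\omega)\mapsto(\xi+C)\omega$
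covers almost every point of $\R^n$ twice, as polar coordinates do, and its
Jacobian is a polynomial. Ordinary Fourier inversion in these coordinates gives
the identity contribution, for all bundles at once and with its constant.
There is a second saving. Cutting an integral of the heat trace at time $1$
produces explicit partial fraction expansions of both theta functions. The
theorem can be read off from them, so no boundary values need to be glued along
the imaginary axis.

Several ideas are borrowed. Proposition \ref{inv} is a form of Harish-Chandra's
limit formula, and the plan of proving such a formula by Fourier transformation
on the Lie algebra is his \cite{HC1}, \cite{HC2}. Our contribution is to carry
it out by Lemma \ref{polar}, without Cartan subgroups or invariant integrals.
The coordinates in that lemma come from a classical family of confocal
ellipsoids; in Lie theoretic terms they describe the real Grothendieck--Springer
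map. Subsections \ref{waves} and \ref{hyp} are Selberg's standard computation,
in a form close to \cite{BO}. Cutting the integral is Riemann's device, and the
continuation of Poisson kernels from heat kernels was studied by Jorgenson/Lang
\cite{JL}. Sections \ref{zeta} and \ref{ruelle} follow the heat kernel arguments
of \cite{Mi}, \cite{MS} and \cite{Fr}.

For the main theorem we quote the character formulas of Weyl and Kirillov for
compact groups, Parthasarathy's formula for $D^2$, finite propagation speed and
Weyl's law. No result of \cite{BO} or \cite{BOe} is assumed, and no
infinite-dimensional representation theory is used. Section \ref{trace} proves
the trace formula and Section \ref{theta} the main theorem. The last two
sections treat the zeta functions. A few signs and constants are misprinted in
\cite{BO}; we point them out where they occur.

\section{The trace formula}\label{trace}

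\subsection{The restriction map and the operators}

Let $n=2k+1\ge3$, and let $(G,K,M)$ be $(SO_0(n,1),SO(n),SO(n-1))$ or the
corresponding triple of spin groups. Let $\sigma$ be an irreducible
representation of $M$ with highest weight $\nu=(\nu_1,\dots,\nu_k)$. Changing
the sign of $\nu_k$ gives a representation $w\sigma$. We assume $\nu_k\ge0$. The
statements for $\nu_k<0$ follow on exchanging $\sigma$ with $w\sigma$ and
replacing the operator $D$ below by $-D$. There are two cases:
\[
\mbox{(a)}\quad \nu_k=0,\quad \sigma^+:=\sigma;\qquad\qquad
\mbox{(b)}\quad \nu_k>0,\quad \sigma^\pm:=\sigma\pm w\sigma .
\]
Everything involving $D$ or $\sigma^-$ refers to case (b). Put
\[
\rho_M=(k-1,\dots,1,0),\qquad \rho_K=(k-\tfrac12,\dots,\tfrac12),\qquad
\lambda=\nu+\rho_M .
\]
Let $S$ be the spin representation of $Spin(n)$. Under $Spin(n-1)$ it splits
into $S^\pm$, of highest weights $(\frac12,\dots,\frac12,\pm\frac12)$. In case
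(b) let $\gamma'$ be the representation of $Spin(n)$ of highest weight
$\lambda-\rho_K$.

\begin{lem}\label{lift}
There is a unique virtual representation $\gamma$ of $K$ with
$\gamma|_M=\sigma^+$. In case (b) it is represented by a $\Z_2$-grading of
$S\otimes\gamma'$, and $(S^+-S^-)\otimes\gamma'=\sigma^-$.
\end{lem}
This is due to Miatello/Vargas \cite{MV} and \cite{BO}. It is needed to define
the theta functions.
\begin{proof}
$M$ contains a maximal torus of $K$, which gives uniqueness. Let
$\vartheta_1,\dots,\vartheta_k$ be the rotation angles on this torus. For
$x\in\R^k$ put
\[
\sn(x)=\det(2\sin x_j\vartheta_p),\qquad \cs(x)=\det(2\cos x_j\vartheta_p),
\qquad \delta=\prod_p2\sin\frac{\vartheta_p}2 .
\]
By Weyl's formula the representation of $Spin(n)$ of highest weight $x-\rho_K$
has character $\sn(x)/\sn(\rho_K)$, while $\sigma$ and $w\sigma$ have characters
$(\cs(\lambda)\pm i^k\sn(\lambda))/\cs(\rho_M)$. The characters of $S^+-S^-$ and
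$S$ are $i^k\delta$ and $\prod2\cos(\vartheta_p/2)$. The addition theorem for
the sine gives
\[
\delta\,\cs(\lambda)=\sum_{\epsilon\in\{\pm1\}^k}
\epsilon_1\cdots\epsilon_k\,\sn(\lambda+\tfrac\epsilon2),\qquad
S\cdot\sn(\lambda)=\sum_{\epsilon\in\{\pm1\}^k}\sn(\lambda+\tfrac\epsilon2).
\]
For $\lambda=\rho_M$ the first identity reads
$\delta\,\cs(\rho_M)=2\sn(\rho_K)$. Hence
\[
\sigma-w\sigma=i^k\delta\,\frac{\sn(\lambda)}{\sn(\rho_K)},\qquad
\sigma+w\sigma=\sum_\epsilon\epsilon_1\cdots\epsilon_k\,
\frac{\sn(\lambda+\epsilon/2)}{\sn(\rho_K)} .
\]
In case (b) each non-zero quotient in the last sum is an irreducible character
of $K$, and the sum without signs is $S\otimes\gamma'$. In case (a) the terms
with $\epsilon_k=1$ and $\epsilon_k=-1$ agree, and those with $\epsilon_k=1$
define $\gamma$.
\end{proof}

We write the elements of $\g=\so(n,1)$ as
\[
(B,x)=\begin{pmatrix}B&x\\ x^T&0\end{pmatrix},\qquad B\in\so(n),\ x\in\R^n .
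\]
Let $\m=\so(n-1)$ act on $\R^{n-1}=e_n^\perp$, and put
$\langle B,C\rangle=-\frac12\tr BC$. For $b\in\R^{n-1}$ define
\[
X_j=(0,e_j),\quad H=X_n,\quad N_b=(be_n^T-e_nb^T,\,-b),\quad
a_t=\exp tH,\quad n_b=\exp N_b .
\]
The $N_b$ commute, and $[Y+tH,N_b]=N_{(t+Y)b}$ for $Y\in\m$. The form
$\frac12\tr ZZ'$ on $\g$ gives $X=G/K$ curvature $-1$. It also defines Casimir
elements $\Omega$ of $G$ and $\Omega_M$ of $M$, with
$\sigma(\Omega_M)=|\lambda|^2-|\rho_M|^2$. We use the Haar measure
$e^{-2kt}db\,dt\,d\kappa$ in the Iwasawa coordinates $n_ba_t\kappa$, with
$\vol(K)=1$. It induces the Riemannian measure on $X$.

Let $W$ be a graded unitary $K$-module representing $\gamma$; in case (b) we
take $W=S\otimes\gamma'$. Sections of the associated bundle over $X$ are
functions $\psi:G\to W$ with $\psi(g\kappa)=\gamma(\kappa)^{-1}\psi(g)$. Elements
of $\g$ act by right differentiation. Define
\[
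A^2=-\Omega-k^2+\sigma(\Omega_M),\qquad D=\sum_{j=1}^nc(X_j)X_j .
\]
Here $c$ is Clifford multiplication on $S$, with $c(X_j)^2=-1$ and $c(H)=\pm i$
on $S^\pm$. The operator $A^2$ is selfadjoint and of Laplace type, and it
preserves the grading. Parthasarathy's formula (\cite{Pa}, \cite[Ch.~3]{HP})
states that $D^2=-\Omega+|\lambda|^2-|(k,\dots,1,0)|^2$. Thus $D^2=A^2$.

\subsection{Plane waves}\label{waves}

Let $\phi\in C_c^\infty(\R)$ be even and put $h(x)=\int\phi(t)\cos(t\sqrt x)\,dt$.
Thus $h(\xi^2)=\hat\phi(\xi):=\int\phi(t)e^{i\xi t}dt$. The Cauchy problem for
$\partial_t^2+A^2$ is uniquely solvable for all smooth data, with finite
propagation speed \cite{Ch}. Hence the smoothing operator
$h(A^2)=\int\phi(t)\cos(tA)\,dt$ acts on all smooth sections, and
\[
h(A^2)\psi(g)=\int_G\Phi^+(y)\psi(gy)\,dy,\qquad
Dh(A^2)\psi(g)=\int_G\Phi^-(y)\psi(gy)\,dy .
\]
The kernels $\Phi^\pm\in C_c^\infty(G,\mathrm{End}\,W)$ satisfy
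$\Phi^\pm(\kappa y\kappa')=\gamma(\kappa)\Phi^\pm(y)\gamma(\kappa')$. So the
supertrace $f^+=\str\Phi^+$ and the ordinary trace $f^-=\tr\Phi^-$ are invariant
under conjugation by $K$. The Abel transform of $f\in C_c^\infty(G)$ is
\[
F_f(ma_t)=e^{-kt}\int_{\R^{n-1}}f(n_bma_t)\,db,\qquad m\in M,\ t\in\R .
\]

\begin{prop}\label{abel}
We have
\[
F_{f^+}(ma_t)=\phi(t)\tr\sigma^+(m),\qquad
F_{f^-}(ma_t)=-i\phi'(t)\tr\sigma^-(m).
\]
\end{prop}
\begin{proof}
Fix $\xi\in\R$. For $v\in W$ consider the section
$E_v(n_ba_t\kappa)=e^{(k+i\xi)t}\gamma(\kappa)^{-1}v$. For $j<n$ put
$Y_j=X_j+N_{e_j}\in\so(n)$. Since $[X_j,Y_j]=H$,
\[
\Omega=H^2+\Omega_M+\sum_{j<n}(X_j^2-Y_j^2)
=H^2-2kH+\Omega_M-\sum_{j<n}N_{e_j}(X_j+Y_j).
\]
At the points $a_t$, the $N_{e_j}$ annihilate every function that is left
invariant under the $n_b$. Therefore $A^2E_v=E_{(\xi^2+Q)v}$, where
$Q=\sigma(\Omega_M)-\gamma(\Omega_M)$. Uniqueness for the wave equation gives
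$h(A^2)E_v=E_{h(\xi^2+Q)v}$. Evaluation at $1\in G$ yields
\[
\int_\R e^{i\xi t}e^{-kt}\int_{\R^{n-1}}\Phi^+(n_ba_t)\,db\,dt=h(\xi^2+Q).
\]
Multiply by $\gamma(m)$ and take the supertrace. On the right, $Q$ is a scalar
on each $M$-type. All $M$-types cancel except those in $\sigma^+$, on which
$Q=0$. We get $\hat\phi(\xi)\tr\sigma^+(m)$, and the first formula follows.

In the same way $DE_v=E_{(i\xi c(H)+D_0)v}$, where
$D_0=kc(H)-\sum_{j<n}c(X_j)\gamma(Y_j)$. The coefficient of $\xi$ in
$(i\xi c(H)+D_0)^2=\xi^2+Q$ shows that $D_0$ anticommutes with $c(H)$. As $c(H)$
commutes with $\gamma(m)$ and $Q$, the term $D_0$ drops out of the following
trace:
\[
\int_\R e^{i\xi t}F_{f^-}(ma_t)\,dt
=\tr\big((i\xi c(H)+D_0)\,h(\xi^2+Q)\gamma(m)\big)
=-\xi\hat\phi(\xi)\tr\sigma^-(m).
\]
The last step uses $c(H)=\pm i$ on $S^\pm$ and Lemma \ref{lift}. Finally,
$-\xi\hat\phi$ is the Fourier transform of $-i\phi'$.
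\end{proof}

\subsection{The identity term}

We now recover $f(1)$ from $F_f$. For $C\in\so(n)$ and a unit vector $\omega$,
let $C_\omega$ be the restriction of $C$ to $\omega^\perp$ followed by the
orthogonal projection onto $\omega^\perp$.

\begin{lem}\label{polar}
For $C\in\so(n)$ and $q\in L^1(\R^n)$,
\[
\int_{S^{n-1}}\int_\R q\big((\xi+C)\omega\big)\det(\xi+C_\omega)\,d\xi\,d\omega
=2\int_{\R^n}q(y)\,dy .
\]
\end{lem}
\begin{proof}
The differential of $(\xi,\omega)\mapsto(\xi+C)\omega$ sends $\partial_\xi$ to
$\omega$, and it sends $b\perp\omega$ to $(\xi+C_\omega)b$ modulo $\omega$. So
the Jacobian is $\det(\xi+C_\omega)$. This is positive for $\xi\ne0$, because
$C_\omega$ is skew and of even size. The preimages of $y$ with $\xi\ne0$
correspond to the solutions of
\[
1=|(\xi+C)^{-1}y|^2=\langle(\xi^2+C^TC)^{-1}y,y\rangle .
\]
Since $n$ is odd, $\ker C\ne0$. So almost no $y$ is orthogonal to $\ker C$. For
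the others the right side decreases strictly from $\infty$ to $0$ as $|\xi|$
runs through $(0,\infty)$, and there are exactly two solutions.
\end{proof}

Let $L$ be the differential operator with constant coefficients on $\m\oplus\R$
whose symbol is this Jacobian:
\[
L\,e^{i\langle Y,C\rangle+it\xi}
=\det\big((\xi+C)|_{\R^{n-1}}\big)\,e^{i\langle Y,C\rangle+it\xi},
\qquad C\in\m,\ \xi\in\R .
\]
It is homogeneous of order $n-1$. Put
\[
b_n=\frac{\vol(S^{n-1})}{2(2\pi)^{n-1}}=\frac{2\pi}{(n-1)!\,\vol(S^n)} .
\]

\begin{lem}\label{alg}
Let $u\in C_c^\infty(\g)$ be $\Ad(K)$-invariant and put
$U(Y,t)=\int u(Y+tH+N_b)\,db$. Then $u(0)=b_nLU(0,0)$.
\end{lem}
\begin{proof}
Write $u(B,x)=\iint\hat u(C,y)e^{i\langle B,C\rangle+i\langle x,y\rangle}dy\,dC$,
with $\hat u$ a $K$-invariant Schwartz function. At $(B,x)=Y+tH+N_b$ the phase is
\[
\langle Y,C_{e_n}\rangle+t\langle e_n,y\rangle+\langle b,Ce_n-y\rangle .
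\]
Substitute $y=(\xi+C)e_n+y'$ with $y'\perp e_n$. Fourier inversion in $y'$ gives
\[
U(Y,t)=(2\pi)^{n-1}\iint\hat u\big(C,(\xi+C)e_n\big)
e^{i\langle Y,C_{e_n}\rangle+it\xi}\,d\xi\,dC .
\]
Hence, with $\omega=e_n$,
\[
LU(0,0)=(2\pi)^{n-1}\iint\hat u\big(C,(\xi+C)\omega\big)
\det(\xi+C_\omega)\,d\xi\,dC .
\]
By $K$-invariance this holds for every unit vector $\omega$. Integrate over
$\omega$ and apply Lemma \ref{polar} for each $C$. The result is
$\vol(S^{n-1})\,LU(0,0)=2(2\pi)^{n-1}\iint\hat u=2(2\pi)^{n-1}u(0)$.
\end{proof}

Put $\sh(x)=\sinh(x/2)/(x/2)$, and $j(Y)=\det(\sh\ad_\m Y)^{1/2}$ for small
$Y\in\m$.

\begin{prop}\label{inv}
If $f\in C_c^\infty(G)$ is invariant under conjugation by $K$, then
\[
f(1)=b_n\,L\big[\,j(Y)F_f(\exp(Y)a_t)\,\big](0,0).
\]
\end{prop}
\begin{proof}
Choose a smooth function $\alpha(Z)$ of the coefficients of the characteristic
polynomial of $Z\in\g$, equal to $1$ near $Z=0$ and vanishing unless all
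eigenvalues of $Z$ have modulus at most $1$. Near its support
$J(Z)=\det(\sh\ad_\g Z)^{1/2}$ is smooth. We apply Lemma \ref{alg} to
\[
u(Z)=\alpha(Z)J(Z)f(\exp Z).
\]
This function has compact support, since on the support of $\alpha$ the matrix
$Z$ is the principal logarithm of $e^Z$.

Let $Z=Y+tH$ be small and let $T=t+Y$ act on $\R^{n-1}$. As $N_b$ raises the
eigenvalues of $H$ and of $\ad H$, adding it to $Z$ changes neither $\alpha$ nor
$J$. On the three eigenspaces of $\ad H$ the map $\ad Z$ acts as $t+Y$, as
$\ad_\m Y\oplus0$ and as $-t+Y$. The last is minus the transpose of $T$, so
$J(Z)=j(Y)\det\sh T$. Since the $N_b$ commute,
\[
\exp(Z+N_b)=n_{b'}\exp Z,\qquad b'=\int_0^1e^{sT}b\,ds=e^{T/2}\sh(T)\,b .
\]
Thus $db'=e^{kt}\det(\sh T)\,db$, and $U(Y,t)=j(Y)F_f(\exp Z)$ near $(0,0)$.
\end{proof}

Define
\[
P(x,\sigma)=P(x,w\sigma)=\frac{2\dim\sigma}{(n-1)!}\prod_{j=1}^k(x^2-\lambda_j^2).
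\]
Let $P(x)=P(x,\sigma)$ in case (a) and $P(x)=2P(x,\sigma)$ in case (b).

\begin{kor}\label{id}
We have $\displaystyle f^+(1)=\frac{(-1)^k\pi}{\vol(S^n)}P(\partial_t)\phi(0)$ and
$f^-(1)=0$.
\end{kor}
\begin{proof}
Kirillov's formula for the compact group $M$ (\cite{Ki}, \cite[Ch.~8]{BGV})
states that
\[
j(Y)\tr\sigma(\exp Y)=\dim\sigma\int_Me^{i\langle Y,\Ad(m)C_\lambda\rangle}dm .
\]
Here $\vol(M)=1$, and $C_\lambda\in\m$ is the element dual to $\lambda$. Its
eigenvalues are $\pm i\lambda_j$, so the symbol of $L$ equals
$\prod(\xi^2+\lambda_j^2)$ on its whole orbit. Hence for every smooth $\varphi$
\begin{equation}\label{kir}
b_nL\big[\,j(Y)\tr\sigma(\exp Y)\,\varphi(t)\big](0,0)
=\frac{(-1)^k\pi}{\vol(S^n)}P(\partial_t,\sigma)\varphi(0).
\end{equation}
The same holds for $w\sigma$. Now apply Propositions \ref{abel} and \ref{inv}.
\end{proof}

\subsection{The hyperbolic terms}\label{hyp}

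Let $\Gamma\subset G$ be discrete, torsion-free and cocompact, and put
$X_\Gamma=\Gamma\backslash X$. Every $g\in\Gamma\setminus\{1\}$ is conjugate in
$G$ to some $ma_l$ with $m\in M$ and $l=l(g)>0$. Its centralizer $\Gamma_g$ is
infinite cyclic, and $g$ generates a subgroup of finite index $n_\Gamma(g)$. Put
\[
C(g,\sigma)=\frac{l\,e^{kl}\tr\sigma(m)}{2\det(1-e^lm)} .
\]
The determinant is taken on $\R^{n-1}$. It is positive because $n-1$ is even.

\begin{lem}\label{orb}
If $f\in C_c^\infty(G)$ is invariant under conjugation by $K$, then
\[
\int_{\Gamma_g\backslash G}f(x^{-1}gx)\,dx
=\frac{l\,e^{kl}F_f(ma_l)}{n_\Gamma(g)\det(1-e^lm)} .
\]
\end{lem}
\begin{proof}
We may assume $g=ma_l$. In the coordinates $x=a_tn_b\kappa$ the Haar measure is
$dt\,db\,d\kappa$, and $0\le t<l/n_\Gamma(g)$ is a fundamental domain for
$\Gamma_g$. The integrand is $f(n_{b'}ma_l)$ with $b'=(e^lm-1)b$. Change
variables from $b$ to $b'$.
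\end{proof}

\subsection{The wave and heat trace formulas}

Let $\chi$ be a unitary representation of $\Gamma$ of finite dimension $r$. From
now on $A^2$ and $D$ act on $X_\Gamma$, twisted by $\chi$. That is, they act on
sections with $\psi(gx)=\chi(g)\psi(x)$ for $g\in\Gamma$. Put
\[
\beta=(-1)^k\pi r\,\frac{\vol(X_\Gamma)}{\vol(S^n)},\qquad
c_g^\pm=\frac{C(g,\sigma^\pm)\tr\chi(g)}{n_\Gamma(g)} .
\]
Sums over $[g]$ run over the non-trivial conjugacy classes of $\Gamma$, and in
them $l$ means $l(g)$. A class with $l\le R$ has a representative that moves a
base point by at most $R+2\,\mathrm{diam}\,X_\Gamma$. Comparing volumes, there
are $O(e^{2kR})$ such classes. Moreover $c_g^\pm=O(le^{-kl})$.

\begin{prop}\label{tf}
For even $\phi\in C_c^\infty(\R)$,
\[
\Str h(A^2)=\beta P(\partial_t)\phi(0)+2\sum_{[g]}c_g^+\phi(l),\qquad
\Tr Dh(A^2)=-2i\sum_{[g]}c_g^-\phi'(l).
\]
\end{prop}
\begin{proof}
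Integration over the diagonal expresses the two traces as
\[
\int_{\Gamma\backslash G}\sum_{g\in\Gamma}f^\pm(x^{-1}gx)\tr\chi(g)\,dx .
\]
Collect the terms into conjugacy classes. Use Corollary \ref{id} for $g=1$, and
Lemma \ref{orb} with Proposition \ref{abel} for the other classes.
\end{proof}

We shall use the functions
\[
q(\tau,z)=\frac{z\,e^{-z^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}},\qquad
I(\tau)=\frac\beta{2\pi}\int_\R P(i\xi)e^{-\tau\xi^2}d\xi .
\]

\begin{kor}\label{heat}
For $\tau>0$,
\begin{align*}
\Theta^+(\tau)&:=\Str e^{-\tau A^2}
=I(\tau)+\frac1{\sqrt{\pi\tau}}\sum_{[g]}c_g^+e^{-l^2/4\tau},\\
\Theta^-(\tau)&:=\Tr De^{-\tau D^2}=i\sum_{[g]}c_g^-\,q(\tau,l).
\end{align*}
\end{kor}
\begin{proof}
Take $\phi(t)=(4\pi\tau)^{-1/2}e^{-t^2/4\tau}\phi_0(t/R)$, where
$\phi_0\in C_c^\infty(\R)$ is even and equals $1$ near $0$. Let $R\to\infty$.
Then $h(x)\to e^{-\tau x}$. Integration by parts gives $h(x)=O((1+|x|)^{-N})$ on
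the spectrum of $A^2$, for each $N$ and uniformly in $R\ge1$. By Weyl's law
$O(x^{n/2})$ eigenvalues lie below $x$. With the count of conjugacy classes
above, dominated convergence applies to both sides of Proposition \ref{tf}.
\end{proof}

\section{The theta functions}\label{theta}

Let $A$ be the square root of $A^2$ whose eigenvalues lie in
$[0,\infty)\cup i[0,\infty)$. Only finitely many of them are not real.

\begin{ddd}
For $\mathrm{Re}\,z>0$ the theta function is $\theta(z)=\Str e^{-zA}$. In case
(b) the super theta function is $\theta^s(z)=\Tr\sign(D)e^{-z|D|}$.
\end{ddd}
The eta invariant $\eta(D)$ is the value at $s=0$ of the continuation of
$\eta(s)=\sum\sign(\mu)|\mu|^{-s}$, summed over the non-zero eigenvalues of $D$.

\begin{theorem}\label{main}
The functions $\theta$ and $\theta^s$ extend meromorphically to $\C$, and
\[
\theta(-z)=-\theta(z),\qquad\theta^s(-z)=\theta^s(z).
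\]
At $z=0$ the function $\theta$ has a pole of order $n$, while $\theta^s$ is
regular with $\theta^s(0)=\eta(D)$. All other poles are simple and lie at points
$\pm i\ell$, where $\ell$ is the length of a closed geodesic. The residues are
\[
\res_{z=\pm i\ell}\theta=\frac1\pi\sum_{[g]:\,l(g)=\ell}c_g^+,\qquad
\res_{z=\pm i\ell}\theta^s=\pm\frac1\pi\sum_{[g]:\,l(g)=\ell}c_g^- .
\]
More precisely, write $P(x)=\sum_{j=0}^kp_jx^{2j}$. There are an odd entire
function $\mathcal E$ and an even entire function $\mathcal E^s$ such that
\begin{align}
\theta(z)&=\mathcal E(z)+\frac\beta\pi\sum_{j=0}^k\frac{(-1)^j(2j)!\,p_j}{z^{2j+1}}
+\frac{2z}\pi\sum_{[g]}c_g^+\,\frac{e^{-(z^2+l^2)/4}}{z^2+l^2},\label{ml}\\
\theta^s(z)&=\mathcal E^s(z)
+\frac{2i}\pi\sum_{[g]}c_g^-\,l\,\frac{e^{-(z^2+l^2)/4}}{z^2+l^2}.\label{mls}
\end{align}
\end{theorem}
Apart from the expansions, this is \cite[Thm.~3.2]{BO} with two corrections.
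The order at zero is printed there as $n-1$, which is impossible for an odd
function. Also, $C(g,\sigma)$ carries a minus sign there, which belongs to the
even-dimensional case \cite{BOe}, where the determinant is negative.
\begin{proof}
The series in (\ref{ml}) and (\ref{mls}) converge locally uniformly away from
the points $\pm il$, and $p_k\ne0$. So it suffices to prove these two formulas
for $z>0$ and to compute $\theta^s(0)$. We use the elementary integrals
\begin{gather}
\int_0^\infty q(\tau,z)e^{-\tau\mu^2}d\tau=e^{-z|\mu|},\qquad
\int_0^\infty\frac{e^{-z^2/4\tau}}{\sqrt{\pi\tau}}\,\mu e^{-\tau\mu^2}d\tau
=\sign(\mu)e^{-z|\mu|},\label{sub}\\
\int_0^1\tau^{-2}e^{-a/4\tau}d\tau=\frac{4e^{-a/4}}a,\label{cut}
\end{gather}
valid for $z,a>0$ and $\mu\in\R$.

We begin with $\theta^s$. By (\ref{sub}),
\begin{equation}\label{ths}
\theta^s(z)=\int_0^\infty\frac{e^{-z^2/4\tau}}{\sqrt{\pi\tau}}\,\Theta^-(\tau)\,d\tau .
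\end{equation}
For some $c>0$ we have $\Theta^-(\tau)=O(e^{-c\tau})$ as $\tau\to\infty$, by its
definition, and $\Theta^-(\tau)=O(e^{-c/\tau})$ as $\tau\to0$, by Corollary
\ref{heat}. The integral over $[1,\infty)$ is therefore even and entire. By
Corollary \ref{heat} and (\ref{cut}), the integral over $(0,1]$ is the series in
(\ref{mls}). The same bounds show that
\[
\eta(s)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty\tau^{(s-1)/2}\,\Theta^-(\tau)\,d\tau
\]
is entire. Letting $z\to0$ in (\ref{ths}) gives
\begin{equation}\label{eta}
\theta^s(0)=\int_0^\infty\frac{\Theta^-(\tau)}{\sqrt{\pi\tau}}\,d\tau=\eta(D).
\end{equation}

We turn to $\theta$, and write $\equiv$ for equality modulo odd entire
functions. We claim that
\begin{equation}\label{claim}
\theta(z)\equiv\int_0^1q(\tau,z)\,\Theta^+(\tau)\,d\tau .
\end{equation}
If $B(\tau)$ is bounded on $[1,\infty)$, then
$\int_1^\infty q(\tau,z)B(\tau)\,d\tau\equiv0$. With (\ref{sub}), this proves the
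claim for the total contribution of the real eigenvalues of $A$. For one of the
finitely many other eigenvalues $\mu$ put
\[
y(z)=e^{-z\mu}-\int_0^1q(\tau,z)e^{-\tau\mu^2}d\tau,\qquad z>0 .
\]
The probability density $q(\cdot,z)$ concentrates at $0$ as $z\to0$, so
$y(0+)=0$. From $\partial_z^2q=\partial_\tau q$ we get
$y''-\mu^2y=-q(1,z)e^{-\mu^2}$. The right side is odd and entire. Hence $y$
extends to an entire function, and $y(z)+y(-z)$ solves the homogeneous equation
with zero Cauchy data. Thus $y\equiv0$, which proves (\ref{claim}).

Now insert Corollary \ref{heat} into (\ref{claim}). By (\ref{cut}) the geodesic
terms give the last series in (\ref{ml}). Since $I$ is bounded on $[1,\infty)$,
\[
\int_0^1q(\tau,z)I(\tau)\,d\tau\equiv\int_0^\infty q(\tau,z)I(\tau)\,d\tau
=\frac\beta{2\pi}\int_\R P(i\xi)e^{-z|\xi|}d\xi ,
\]
and this is the middle term of (\ref{ml}).
\end{proof}

\section{The Selberg zeta functions}\label{zeta}

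\subsection{The determinant formula}

A class $[g]$ is primitive if $n_\Gamma(g)=1$.

\begin{ddd}
For $\mathrm{Re}\,s>k$ the Selberg zeta function is
\[
Z(s,\sigma)=\prod_{[g]\ \mathrm{primitive}}\ \prod_{j=0}^\infty
\det\Big(1-e^{-(s+k)l}\,\mathrm{Sym}^j(e^{-l}m^{-1})\otimes\sigma(m)\otimes\chi(g)\Big).
\]
Put $Z^+(s)=Z(s,\sigma)$ in case (a) and
$Z^\pm(s)=Z(s,\sigma)Z(s,w\sigma)^{\pm1}$ in case (b).
\end{ddd}
Expanding the logarithm gives
\begin{equation}\label{log}
\log Z^\pm(s)=-2\sum_{[g]}c_g^\pm\,\frac{e^{-sl}}l .
\end{equation}
Let $T$ be a selfadjoint operator of Laplace type on a closed manifold. Its
zeta-regularized determinant $\det(T+x)$ extends from large $x$ to an entire
function, which vanishes at $x$ to order $\dim\ker(T+x)$ \cite{Vo}. For a graded
operator we take the quotient of the even and odd determinants. Let $d^+(\mu)$
be the graded dimension of $\ker(A^2-\mu^2)$, and let $d(\mu)=\dim\ker(D-\mu)$.

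\begin{prop}\label{det}
We have
\[
Z^+(s)=\det(A^2+s^2)\exp\Big(-\beta\int_0^sP(x)\,dx\Big).
\]
Hence $Z^+$ is meromorphic on $\C$, of order $d^+(\mu)$ at $s=i\mu\ne0$ and of
order $2d^+(0)$ at $s=0$, and $Z^+(s)/Z^+(-s)=\exp(-2\beta\int_0^sP(x)\,dx)$.
\end{prop}
The factor $(-1)^k$ in $\beta$ is missing in \cite{BO}, which affects the signs
of the exponents here and below. The exponent in \cite[Prop.~4.7]{BO} must also
be halved.
\begin{proof}
For large $s$, by definition,
\[
\log\det(A^2+s^2)=-\frac d{dz}\Big|_{z=0}\frac1{\Gamma(z)}
\int_0^\infty\tau^{z-1}e^{-\tau s^2}\Theta^+(\tau)\,d\tau .
\]
Insert Corollary \ref{heat}. By (\ref{sub}) the geodesic terms give (\ref{log}).
A monomial $x^{2j}$ of $P$ gives
\[
-\frac\beta{2\pi}(-1)^j\,\Gamma(j+\tfrac12)\Gamma(-j-\tfrac12)\,s^{2j+1}
=\beta\,\frac{s^{2j+1}}{2j+1}.
\]
Summing over the monomials proves the formula.
\end{proof}

\subsection{The eta invariant}

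\begin{prop}\label{odd}
In case (b), $Z^-$ is meromorphic on $\C$, of order $d(-\mu)-d(\mu)$ at $s=i\mu$,
and
\[
Z^-(0)=e^{i\pi\eta(D)},\qquad Z^-(s)Z^-(-s)=e^{2\pi i\eta(D)} .
\]
The function $Z(s,\sigma)$ is meromorphic as well. Its order is
$\frac12(d^+(\mu)+d(-\mu)-d(\mu))$ at $s=i\mu\ne0$ and $d^+(0)$ at $s=0$, and
\[
\frac{Z(s,\sigma)}{Z(-s,w\sigma)}
=(-1)^{d(0)}e^{i\pi\eta(D)}\exp\Big(-2\beta\int_0^sP(x,\sigma)\,dx\Big).
\]
\end{prop}
In \cite{BO} the roles of $d(\mu)$ and $d(-\mu)$ are interchanged, and the sign
$(-1)^{d(0)}$ is omitted.
\begin{proof}
By (\ref{log}), (\ref{sub}) and Corollary \ref{heat}, for large $s$,
\begin{align*}
(\log Z^-)'(s)&=-2i\int_0^\infty e^{-\tau s^2}\Theta^-(\tau)\,d\tau\\
&=-2i\int_0^1e^{-\tau s^2}\Theta^-(\tau)\,d\tau
-2i\sum_{\mu\ne0}d(\mu)\,\mu\,\frac{e^{-(s^2+\mu^2)}}{s^2+\mu^2}.
\end{align*}
The last line is even and meromorphic, with simple poles of residue
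$d(-\mu)-d(\mu)$ at $i\mu$. This continues $Z^-$ and shows that $Z^-(s)Z^-(-s)$
is constant. The first line then holds for all $s\ge0$. Integrating it over
$[0,\infty)$ and using (\ref{eta}) gives $\log Z^-(0)=i\pi\eta(D)$.

Since $A^2=D^2$, the integers $d^+(\mu)$ and $\dim\ker(D^2-\mu^2)$ have the same
parity. So all orders of $Z(s,\sigma)^2=Z^+(s)Z^-(s)$ are even, and the square
root is meromorphic. The square of the last equation follows from the functional
equations of $Z^\pm$. To fix the sign, write its left side as
$Z^-(s)Z(s,w\sigma)/Z(-s,w\sigma)$. As $s\to0$ this tends to
$e^{i\pi\eta(D)}(-1)^{d^+(0)}$.
\end{proof}

\section{The Ruelle zeta function}\label{ruelle}

\subsection{The functional equation}

\begin{ddd}
For $\mathrm{Re}\,s>2k$ the Ruelle zeta function is
\[
Z_R(s)=\prod_{[g]\ \mathrm{primitive}}\det\big(1-\chi(g)e^{-sl}\big).
\]
\end{ddd}
The formulas of \cite[Sec.~5]{BO} refer to this function, although the
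definition printed there is its reciprocal.

For $p\le k$, the representation $\Lambda^p=\Lambda^p\C^{2k}\cong\Lambda^{2k-p}$
of $M$ is of the form $\sigma^+$. Its parameter $\lambda$ is $(k,\dots,1,0)$ with
the entry $k-p$ deleted. Let $A_p^2$ and $P_p$ be the operator and polynomial
belonging to $\Lambda^p$, for $0\le p\le2k$. From (\ref{log}) and
$\det(1-e^lm)=\sum_p(-1)^pe^{pl}\tr\Lambda^p(m)$ we obtain Fried's factorization
\begin{equation}\label{fac}
Z_R(s)=\prod_{p=0}^{2k}Z(s+k-p,\Lambda^p)^{(-1)^p}.
\end{equation}

\begin{lem}\label{const}
We have $\sum_{p=0}^{2k}(-1)^pP_p(s+k-p)=n+1$ for all $s$.
\end{lem}
The proof in \cite{BO} uses the Borel--Weil--Bott theorem and an index
computation on a Grassmannian.
\begin{proof}
By (\ref{kir}) the sum is a fixed multiple of
\[
L\big[e^{(s+k)t}j(Y)\det(1-e^{Y-t})\big](0,0).
\]
The determinant vanishes at $(0,0)$ to order $2k$, which is the order of $L$. So
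the sum does not depend on $s$. Let $V(x_0,\dots,x_k)=\prod_{a<b}(x_a^2-x_b^2)$.
Weyl's dimension formula gives $P(x,\sigma)=V(x,\lambda)/V(k,\dots,1,0)$. For
$\Lambda^p$ and $x=k-p$, the squared arguments of numerator and denominator
differ by a permutation of sign $(-1)^p$. So at $s=0$ each term with $p\ne k$
equals $1$, and the term $p=k$ equals $2$.
\end{proof}

\begin{theorem}\label{rfe}
The Ruelle zeta function is meromorphic on $\C$, and
\[
Z_R(s)=e^{-(n+1)\beta s}\prod_{p=0}^{2k}\det\big(A_p^2+(s+k-p)^2\big)^{(-1)^p},
\qquad \frac{Z_R(s)}{Z_R(-s)}=e^{-2(n+1)\beta s}.
\]
\end{theorem}
\begin{proof}
Insert Proposition \ref{det} into (\ref{fac}). The symmetry $p\mapsto2k-p$ shows
that the product of determinants is even in $s$ and that the exponent is odd. By
Lemma \ref{const} the exponent has derivative $-(n+1)\beta$.
\end{proof}

\subsection{Analytic torsion}

Suppose that $H^*(\Gamma,\chi)=0$. Then the Laplacians $\Delta_j$ on twisted
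$j$-forms are invertible. The analytic torsion $\mathcal T>0$ is defined by
$\mathcal T^2=\prod_{j=0}^n(\det\Delta_j)^{(-1)^jj}$.

\begin{theorem}[Fried \cite{Fr}]
$Z_R(0)=\mathcal T^{-2}$.
\end{theorem}
\begin{proof}
Since $\Lambda^j\C^n|_M=\Lambda^j+\Lambda^{j-1}$, the lift of $\Lambda^p$ for
$p\le k$ is $\sum_{j\le p}(-1)^{p-j}\Lambda^j\C^n$. The value of $\Omega_M$ on
$\Lambda^p$ is $k^2-(k-p)^2$, so $A_p^2+(k-p)^2=-\Omega$. By Kuga's lemma
\cite[II.2]{BW}, $-\Omega$ acts on $j$-forms as $\Delta_j$. In Theorem \ref{rfe}
at $s=0$, the operator $\Delta_j$ occurs for $j\le p\le2k-j$, each time with
exponent $(-1)^j$. Hence
\[
Z_R(0)=\prod_{j=0}^k(\det\Delta_j)^{(-1)^j(n-2j)} .
\]
This equals $\mathcal T^{-2}$ because $\det\Delta_j=\det\Delta_{n-j}$.
\end{proof}

\end{document}
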